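\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bz}{{\mathbb B}}
\newcommand{\cz}{{\mathbb C}}
\newcommand{\rz}{{\mathbb R}}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calL}{\mathcal L}
\newcommand{\uA}{\underline A}
\newcommand{\uE}{\underline{\mathcal E}}
\newcommand{\hA}{\widehat A}
\newcommand{\hE}{\widehat{\mathcal E}}
\newcommand{\huE}{\underline{\widehat{\mathcal E}}}
\newcommand{\cic}{C^\infty_c}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\spk}[1]{\langle#1\rangle}

\begin{document}

\title[Arbitrary Closed Extensions of Cone Operators]
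{Resolvent and $H_\infty$-Calculus for Arbitrary Closed Extensions of
Cone Differential Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\uA$ be a closed extension of an elliptic differential operator on a
manifold with conical singularities. We prove that three properties of a
sector are equivalent: the resolvent decays there like $1/|\lambda|$ in one
weighted $L_p$-Sobolev space; a shift of $\uA$ has a bounded
$H_\infty$-calculus outside the sector in all such spaces with the same
weight; the principal symbols and certain limit operators on the model cone
have no nonzero spectrum in the sector. Weight, domain and Sobolev order are
arbitrary, and the coefficients need only converge at a power rate at the
singularity. We describe the resolvent and determine the domains of the
complex powers.

For the Laplace-Beltrami operator we obtain the complete list of extensions
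with maximal regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The functional calculus of an elliptic operator starts from an estimate of its
resolvent along a ray. For closed manifolds and elliptic boundary problems,
Seeley obtained much more than this estimate: he constructed the complex
powers, bounded them on the imaginary axis and identified their domains
\cite{Se1,Se2,Se3}. For an abstract operator, the resolvent estimate does not
imply such results. We show that it does for every closed extension of an
elliptic operator on a manifold with conical singularities, and we decide
when it holds.

We work on a compact manifold $\bz$ with boundary, of dimension $n+1$, and
with an operator that has the form
$$A=t^{-\mu}\sum_{j=0}^\mu a_j(t)(-t\partial_t)^j$$
near the boundary $\{t=0\}$. It acts as an unbounded operator in a space
$\calH^{s,\gamma}_p(\bz)$ of smoothness $s$ and weight $\gamma$. Its closed
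extensions $\uA$ correspond to the subspaces of a finite-dimensional space of
singular functions.

Schrohe and Seiler \cite[Theorems 3.5 and 4.3]{SS05} described the resolvent
of $\uA$ and derived the boundedness of imaginary powers for $s=0$. They
assumed that the $a_j$ are constant near $t=0$, that the domain is dilation
invariant, and that the principal symbols and the model cone operator have no
nonzero spectrum in a sector $\Lambda$.

Our main result, Theorem \ref{main}, replaces these hypotheses by a necessary
and sufficient condition. We keep only the leading terms of the singular
functions in the domain, dilate the resulting space, and pass to its limits in
the Grassmannian. The resolvent has minimal growth in $\Lambda$ if and only if
the principal symbols, and the model cone operator with each of these limit
domains, have no nonzero spectrum in $\Lambda$. The condition involves neither
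$s$ nor $p$. When it holds, the resolvent is the sum of a pseudodifferential
operator and a term of Green type, and a shift of $\uA$ has a bounded
$H_\infty$-calculus, with no loss of angle, for all $s\in\rz$ and $1<p<\infty$.
In Theorem \ref{interpolation} we compute the domains of its complex powers
with exponent $0<\re z<1$.

The strongest earlier result on the $H_\infty$-calculus that we know in this
setting is that of \cite{SS18}; see \cite{Sch} for a recent survey and
\cite{RSS} for boundary problems. It already admits smooth $t$-dependent
coefficients and domains that are not dilation invariant. It gives sufficient
conditions for $s\ge0$, one of which is the invertibility of the conormal
symbol on both lines $\re z=\frac{n+1}2-\gamma$ and
$\re z=\frac{n+1}2-\gamma-\mu$. For the Laplacian in dimension $n+1\ge3$ this
always excludes $L_p$ with $p=\frac{n+1}2$. We remove this condition and the
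restriction on $s$, prove the converse, and require no Taylor expansion of the
coefficients.

In $L_2$ and for smooth coefficients, Gil, Krainer and Mendoza \cite{GKM2}
proved that minimal growth follows from the symbol condition and minimal growth
of an associated model cone operator, and that the symbol condition is
necessary. The use of limits in the Grassmannian is their idea
\cite{GKM1,GKM3,GKM4}. They characterized minimal growth of the model operator
in this way, and proved in \cite[Theorem 5.5]{GKM3} that it is necessary when
the coefficients are constant near the boundary. We prove the necessity of the
limit condition for variable coefficients as well. For the domains of complex
powers, two-sided embeddings were obtained by Roidos \cite{Ro}.

The proofs do not use the parameter-dependent cone calculus. The key point is
that every function in the maximal domain decays a little faster than the
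weight requires, with an estimate that respects dilations. Applied to $\uA$ and
to its adjoint, this turns a norm bound for the resolvent into kernel
estimates. The treatment of the Green term by an inequality of Hardy type goes
back to Coriasco, Schrohe and Seiler \cite{CSS}. The passage from information
on the domains of an operator and its adjoint to a functional calculus is in
the spirit of Kalton, Kunstmann and Weis \cite{KKW}.

For the Laplacian, \cite[Theorems 5.6 and 5.7]{SS05} exhibit extensions with
maximal regularity and leave open whether there are others. Theorem
\ref{laplace} finds all of them, for every weight and for warped metrics.

\section{Cone differential operators and their closed extensions}

\subsection{Operators on $\bz$}

Let $X=\partial\bz$ and $X^\wedge=\rz_+\times X$. Fix a collar
${[0,1[}\times X$ and extend its coordinate $t$ smoothly to $\bz$, with
$t\ge1$ off the collar. Operators act on sections of a Hermitian bundle, of
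product type on the collar, which we suppress. Let $M$ be the interior of $\bz$
with a metric that equals $(dt/t)^2+g_X$ on the collar. A \emph{$b$-derivative}
is a product of covariant derivatives for this metric. We write $u=O(t^a)$ if
$u$ and each of its $b$-derivatives are bounded by a multiple of $t^a$ near
$t=0$.

A \emph{cone differential operator} of order $\mu\ge1$ is a differential
operator $A=t^{-\mu}P$ with smooth coefficients on $M$ such that, on the collar,
\begin{equation}\label{cone}
P=\sum_{j=0}^\mu a_j(t)(-t\partial_t)^j,\qquad a_j(t)-a_j(0)=O(t^\delta)
\end{equation}
for some $0<\delta\le1$. Here $a_j(t)\in\mathrm{Diff}^{\mu-j}(X)$, and the
estimate refers to the coefficients. If these are smooth up to $t=0$, one can
take $\delta=1$. On $X^\wedge$ we put
$$P_0=\sum_{j=0}^\mu a_j(0)(-t\partial_t)^j,\qquad \hA=t^{-\mu}P_0.$$
The operator $\hA$ is the \emph{model cone operator}. The \emph{rescaled
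symbol} $\widetilde\sigma^\mu_\psi(A)$ is the principal symbol of $P_0$ in the
coordinates $(\log t,x)$. Throughout, $A$ is \emph{$\bz$-elliptic}: its
principal symbol $\sigma^\mu_\psi(A)$ and $\widetilde\sigma^\mu_\psi(A)$ are
invertible off the zero section.

For $s,\gamma\in\rz$ and $1<p<\infty$ let
$\calH^{s,\gamma}_p(\bz)=t^{\gamma-\frac{n+1}2}H^s_p(M)$, and define
$\calH^{s,\gamma}_p(X^\wedge)$ in the same way from the cylinder $X^\wedge$. We
study the closed extensions of $A$, initially defined on $\cic(M)$, between the
closure $A_{\min}$ and the maximal extension $A_{\max}$ in
$\calH^{s,\gamma}_p(\bz)$.

For $a\in\rz$ let $\hE_a$ be the space of solutions of $\hA u=0$ that are
finite sums of terms
$$c(x)\,t^{-q}\log^kt,\qquad c\in C^\infty(X),\quad
\re q=\tfrac{n+1}2-\gamma-a.$$
We call $a$ \emph{critical} if $\hE_a\ne0$. Equivalently, the conormal symbol
$\sum_j a_j(0)z^j$ fails to be invertible somewhere on the line
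$\re z=\frac{n+1}2-\gamma-a$.

Conjugation by a power of $t$ preserves \eqref{cone} and the principal symbols.
\emph{In Sections 2 to 4 and in the appendix we therefore assume
$\gamma=\frac{n+1}2$, except in statements that display $\gamma$.} We write
$H^{s,a}=t^aH^s_p$ and $H^s=H^{s,0}$, on $M$ or on $X^\wedge$. The formal
adjoint $A^\dagger$ in $L_2(M)$ is again of the form \eqref{cone}. It acts in
the dual space $H^{-s}_{p'}$, and its critical numbers are the numbers $\mu-a$
with $a$ critical for $A$.

Fix a smooth decreasing function $\omega$ with $\omega=1$ on $[0,\frac12]$ and
$\omega=0$ on $[\frac34,\infty[$. For $j\ge0$ put
$$t_j=2^{-j},\qquad \chi_j=\omega_j-\omega_{j+1},\qquad
\widetilde\chi_j=\chi_{j-1}+\chi_j+\chi_{j+1},$$
where $\omega_0=1$, $\omega_j=\omega(t/t_j)$ for $j\ge1$, and $\chi_{-1}=0$.
The $\chi_j$ form a partition of unity, and $\widetilde\chi_j=1$ near
$\operatorname{supp}\chi_j$. Since $M$ has bounded geometry and $P$ is uniformly
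elliptic, localization \cite[Chapter 7]{Tr2} and interior regularity give
\begin{gather}
\|u\|^p_{H^{s,a}}\simeq\sum_j t_j^{-ap}\|\chi_ju\|^p_{H^s},\label{loc}\\
\|\chi_ju\|_{H^{s+\mu}}\le C\big(\|\widetilde\chi_jPu\|_{H^s}
+\|\widetilde\chi_ju\|_{H^s}\big),\label{reg}
\end{gather}
with $C$ independent of $j$. We also use the following classical theorem; see
\cite{Ko,LM}, and \cite{SS01} for Mellin operators in the full scale of spaces.

\begin{theorem}\label{kondratev}
The spaces $\hE_a$ are finite-dimensional, and the critical numbers have no
finite accumulation point. If $a$ is not critical, then
$P_0:H^{s+\mu,a}(X^\wedge)\to H^{s,a}(X^\wedge)$ has a bounded inverse $S_a$.
If $a<b$ are not critical and $f\in H^{s,a}\cap H^{s,b}$, then
$S_af-S_bf\in\bigoplus_{a<c<b}\hE_c$.
\end{theorem}

Note that $\omega u\notin H^{s,a}$ for every nonzero
$u\in\bigoplus_{c\le a}\hE_c$. We fix $0<\eps<\delta/3$ such that any two
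distinct points among $0$, $\mu$ and the critical numbers in $[-1,\mu+1]$ have
distance greater than $3\eps$. The same $\eps$ works for $A^\dagger$.

\subsection{The minimal and the maximal extension}

The following estimate holds whether or not $0$ and $\mu$ are critical.

\begin{lemma}\label{gain}
We have $\calD(A_{\max})\hookrightarrow H^{s+\mu,2\eps}$. Moreover, for all
$u\in\calD(A_{\max})$, $\rho\ge2$ and $j\ge0$,
\begin{equation}\label{gainest}
\|\chi_ju\|_{H^s}\le C\min(1,t_j\rho)^{2\eps}
\big(\|u\|_{H^s}+\rho^{-\mu}\|Au\|_{H^s}\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $k\ge1$ and $N_k=\|u\|_{H^s}+t_k^\mu\|Au\|_{H^s}$. By \eqref{loc} and
\eqref{reg}, $\|\omega_{k-1}u\|_{H^{s+\mu}}\le CN_k$. Consider
\begin{equation}\label{freeze}
f=P_0(\omega_ku)=\omega_kt^\mu Au+[P,\omega_k]u-(P-P_0)(\omega_ku).
\end{equation}
Each term on the right has norm at most $Ct_k^{-2\eps}N_k$ in $H^{s,2\eps}$,
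because $2\eps<\delta\le\mu$ and the commutator is supported where
$t\simeq t_k$. Since $\omega_ku\in H^{s+\mu,-\eps}(X^\wedge)$, Theorem
\ref{kondratev} gives
$$\omega_ku=S_{-\eps}f=S_{2\eps}f+v,\qquad v\in\hE_0.$$
Then $\omega v\in H^s$, so $v=0$. Hence
$\|\omega_ku\|_{H^{s+\mu,2\eps}}\le Ct_k^{-2\eps}N_k$. The case $k=1$ gives the
embedding. If $2^k\le\rho<2^{k+1}$, we obtain \eqref{gainest} for $j>k$. For
$j\le k$ it is trivial.
\end{proof}

For smooth coefficients the next result is well known \cite{Le,GM,SS05}. We
give a proof that covers \eqref{cone}.

\begin{proposition}\label{domains}
For $0<a<\mu$ there are spaces $\calE_a\subset C^\infty(M)$, independent of
$s$ and $p$, and isomorphisms $\calE_a\ni e\mapsto\hat e\in\hE_a$ with
$Ae\in\cic(M)$ and $e-\hat e=O(t^{a+2\eps})$. With
$\calE=\bigoplus_{0<a<\mu}\calE_a$ we have
$$\calD(A_{\min})=\calD(A_{\max})\cap H^{s+\mu,\mu-\eps},\qquad
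\calD(A_{\max})=\calD(A_{\min})\oplus\calE.$$
\end{proposition}

\begin{proof}
Let $W=\omega_m(P-P_0)$. For large $m$, the operator
$P_0+W:H_2^{\mu,a+2\eps}\to H_2^{0,a+2\eps}$ is invertible on $X^\wedge$ for
each critical $a\in{]0,\mu[}$, by a Neumann series. For $\hat e\in\hE_a$ we have
$W\hat e\in H_2^{0,a+2\eps}$, and we put
$$e=\omega_{m+1}\big(\hat e-(P_0+W)^{-1}W\hat e\big).$$
Then $Pe=0$ near $t=0$. Iteration of \eqref{reg} and Sobolev's embedding give
$e-\hat e=O(t^{a+2\eps})$. These functions $e$ form $\calE_a$.

Let $u\in\calD(A_{\max})\cap H^{s+\mu,b}$, and let
$0<b<b'\le\min(b+2\eps,\mu-\eps)$ with $b,b'$ not critical. By \eqref{freeze},
$f=P_0(\omega_1u)\in H^{s,b'}$. The interval $]b,b'[$ contains at most one
critical number $a$, and $\omega_1u=S_{b'}f+\hat e$ with $\hat e\in\hE_a$, or
$\hat e=0$ if there is none. Since $a+2\eps>b'$, we get $u-e\in H^{s+\mu,b'}$.
Starting from $b=2\eps$, finitely many steps yield
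$$\calD(A_{\max})=\big(\calD(A_{\max})\cap H^{s+\mu,\mu-\eps}\big)+\calE.$$
Inspection of the leading terms shows that the sum is direct. If $u\in\cic(M)$,
then $\hat e=0$ at each step, and the same argument bounds the norm of $u$ in
$H^{s+\mu,\mu-\eps}$ by its graph norm. Thus
$\calD(A_{\min})\hookrightarrow H^{s+\mu,\mu-\eps}$.

Conversely, let $u\in\calD(A_{\max})\cap H^{s+\mu,\mu-\eps}$ and
$v\in\calD(A^\dagger_{\max})$. Lemma \ref{gain} for $A^\dagger$ gives
$$|\spk{[A,\omega_k]u,v}|\le Ct_k^{-\mu}\,t_k^{\mu-\eps}\,t_k^{2\eps}
\longrightarrow0.$$
Letting $k\to\infty$ in
$\spk{A(1-\omega_k)u,v}=\spk{(1-\omega_k)u,A^\dagger v}$, we find that $u$ is in
the domain of $(A^\dagger_{\max})^*=A_{\min}$.
\end{proof}

Every closed extension $\uA$ thus has a domain $\calD(A_{\min})\oplus\uE$ with
a subspace $\uE\subset\calE$. The same $\uE$ defines an extension
$\uA_{s,p}$ for every $s$ and $p$.

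\subsection{Leading terms}

Let $\uE_{\ge a}=\uE\cap\bigoplus_{b\ge a}\calE_b$, and choose a complement
$V_a$ of $\uE_{>a}$ in $\uE_{\ge a}$. For $e\in V_a$ let $\hat e\in\hE_a$ be the
image of the $\calE_a$-component of $e$. Then $e-\hat e=O(t^{a+2\eps})$ still
holds. We obtain an isomorphism
$$\uE=\bigoplus_aV_a\ni e\longmapsto\hat e\in\huE=\bigoplus_a\huE_a,\qquad
\huE_a=\{\hat e:e\in V_a\}.$$
We call $\huE$ the \emph{space of leading terms}. It is independent of the
choices, since $v\in\hE_a$ belongs to $\huE_a$ exactly when
$u-\omega v\in H^{s,a+\eps}$ for some $u\in\calD(\uA)$.

Write $u^\rho(t,x)=u(t/\rho,x)$. Fix a Hilbert norm $|\cdot|$ on
$\bigoplus_{0<a\le\mu}\hE_a$ for which the sum is orthogonal. The form of the
elements of $\hE_a$ shows that, for some $m$,
\begin{equation}\label{flow}
|v^\rho|\le C\rho^{-a}(1+|\log\rho|)^m|v|,\qquad v\in\hE_a,\ \rho>0.
\end{equation}

\begin{lemma}\label{rescale}
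Let $T\ge1$ and let $D$ be a $b$-derivative. For $e\in\uE$, $\rho\ge2T$ and
$t\le T$,
$$|D(e^\rho-\hat e^\rho)(t,x)|\le C\rho^{-\eps}t^{2\eps}|\hat e^\rho|.$$
\end{lemma}

\begin{proof}
By orthogonality we may assume $e\in V_a$. The left side is at most
$C(t/\rho)^{a+2\eps}|\hat e|$, and $|\hat e|\le C\rho^{a+\eps}|\hat e^\rho|$ by
\eqref{flow} with $1/\rho$ in place of $\rho$.
\end{proof}

\subsection{The model cone operator}

We consider $\hA$ in the Hilbert space $\calH^{0,\gamma}_2(X^\wedge)$. Put
$\hE=\bigoplus_{0<a<\mu}\hE_a$. As in \cite{Le,GKM1},
\begin{equation}\label{modeldomain}
\calD(\hA_{\max})=\calD(\hA_{\min})\oplus\omega\hE,
\end{equation}
and $u\in\calD(\hA_{\max})$ lies in $\calD(\hA_{\min})$ if and only if
$\omega u\in H_2^{\mu,\mu-\eps}$. Indeed, interior regularity gives
$$\|[\hA,\omega(t/T)]u\|_{L_2}\le C\|\hA u\|_{L_2(t\ge T/4)}
+CT^{-\mu}\|u\|_{L_2}\longrightarrow0\qquad(T\to\infty).$$
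Hence $(1-\omega)u\in\calD(\hA_{\min})$, and the proof of Proposition
\ref{domains} applies to $\omega u$. For a subspace $\calF\subset\hE$, let
$\hA_\calF$ be the extension with domain $\calD(\hA_{\min})\oplus\omega\calF$.

\begin{definition}
A \emph{limit space} of $\uA$ is a limit, in the Grassmannian of $\hE$, of
dilated spaces $\huE^{\,\rho_k}$ with $\rho_k\to\infty$.
\end{definition}

By compactness, limit spaces exist. If $\huE$ is dilation invariant, it is the
only one.

\section{Structure of the resolvent}

\subsection{Ellipticity conditions and the main theorem}

Let $\Lambda$ be a finite union of closed sectors with vertex $0$; rays are
allowed. It is of \emph{minimal growth} for an operator $T$ if
$(\lambda-T)^{-1}$ exists and has norm at most $C/|\lambda|$ for all large
$\lambda\in\Lambda$. We consider two conditions:
\begin{itemize}
\item[(E)] Off the zero section, $\sigma^\mu_\psi(A)$ and
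$\widetilde\sigma^\mu_\psi(A)$ have no eigenvalue in $\Lambda$.
\item[(L)] For each limit space $\calF$ of $\uA$, the operator $\hA_\calF$ has
no spectrum in $\Lambda\setminus\{0\}$.
\end{itemize}

For $0<\theta<\pi$ let $\Lambda_\theta=\{|\arg\lambda|\ge\theta\}\cup\{0\}$. A
\emph{test function} for $\Lambda$ is holomorphic on $\cz\setminus\Lambda$,
continuous on its closure, and bounded by a negative power of $|\lambda|$ at
infinity. We say that $T$ has a \emph{bounded $H_\infty$-calculus} on
$\cz\setminus\Lambda_\theta$ if $\Lambda_\theta$ is of minimal growth, contains
no spectrum of $T$, and
$$f(T)=\frac1{2\pi i}\int_{\partial\Lambda_\theta}f(\lambda)(\lambda-T)^{-1}
\,d\lambda$$
satisfies $\|f(T)\|\le C\|f\|_\infty$ for all test functions. For densely
defined $T$ the estimate then extends to all bounded holomorphic $f$
\cite{KW}.

\begin{theorem}\label{main}
Let $A$ be $\bz$-elliptic, $\gamma\in\rz$, and let $\uE$ be any subspace of
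$\calE$. The following are equivalent:
\begin{itemize}
\item[a)] $\Lambda$ is of minimal growth for $\uA_{s,p}$ in
$\calH^{s,\gamma}_p(\bz)$ for some $s\in\rz$, $1<p<\infty$.
\item[b)] The same holds for all $s\in\rz$, $1<p<\infty$.
\item[c)] Conditions {\rm(E)} and {\rm(L)} hold.
\end{itemize}
For $\Lambda=\Lambda_\theta$ they are also equivalent to:
\begin{itemize}
\item[d)] For all $s\in\rz$, $1<p<\infty$ and all sufficiently large $c$, the
operator $\uA_{s,p}+c$ has a bounded $H_\infty$-calculus on
$\cz\setminus\Lambda_\theta$.
\end{itemize}
If {\rm a)} holds, then $\Lambda$ contains only finitely many spectral points,
and for large $\lambda\in\Lambda$
$$(\lambda-\uA)^{-1}=B(\lambda)+G(\lambda).$$
Here $B(\lambda)$ is the pseudodifferential operator \eqref{B}, which does not
depend on the domain. The operator
$t^{\frac{n+1}2-\gamma}G(\lambda)t^{\gamma-\frac{n+1}2}$ has a smooth kernel
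$k_G$ on $M\times M$ with
\begin{equation}\label{kernel}
\big|D_yD'_{y'}(|\lambda|\partial_{|\lambda|})^kk_G(\lambda,y,y')\big|
\le C|\lambda|^{-1}w_N(t|\lambda|^{1/\mu})\,w_N(t'|\lambda|^{1/\mu})
\end{equation}
for all $b$-derivatives $D,D'$ and all $k,N\ge0$, where
$w_N(r)=r^\eps(1+r)^{-N}$.
\end{theorem}

The hypotheses of \cite{SS05} and of \cite{SS18} imply a), so the theorem covers
the operators treated there. As in \cite{SS18}, the Green term is controlled by
symbol estimates only. An expansion into homogeneous components cannot be
expected for general domains, see \cite{GKM4}.

The proof occupies the rest of this section and Sections \ref{secindep} and
\ref{sechinf}. The statement on the spectrum needs only Lemma \ref{gain}, by
which the domain embeds compactly in $H^s$.

\subsection{Resolvent analysis}

The first step is the usual test with oscillating functions; for $L_2$ compare
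\cite[Theorem 4.1]{GKM2}.

\begin{lemma}\label{necessity}
Condition {\rm a)} implies {\rm(E)}.
\end{lemma}

\begin{proof}
For $\varphi\in\cic(\rz^{n+1})$ and $\xi\ne0$, the functions
$k^{-s}\spk{D+k\xi}^s\varphi$ converge to $|\xi|^s\varphi$ in the Schwartz space
as $k\to\infty$. Hence
$$k^{-s}\|e^{iky\xi}\varphi\|_{H^s_p}\longrightarrow|\xi|^s\|\varphi\|_{L_p}.$$
Let $0\ne\lambda\in\Lambda$. In a chart of a uniform atlas of $M$, apply the
resolvent estimate at $k^\mu\lambda$ to $e^{iky\xi}\varphi$. In the limit,
$$|\lambda|\,\|\varphi\|_{L_p}\le
C\|(\lambda-\sigma^\mu_\psi(A)(\cdot,\xi))\varphi\|_{L_p},$$
with $C$ independent of the chart, of $\xi$ and of $\lambda$. Concentrating
$\varphi$ at a point gives
$|\lambda||v|\le C|(\lambda-\sigma^\mu_\psi(A)(y,\xi))v|$ for all vectors $v$.
Since $\Lambda$ is a cone, we may replace $A$ by $P=t^\mu A$ in this inequality.
Letting $t\to0$, we obtain it for $\widetilde\sigma^\mu_\psi(A)$. The value
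$\lambda=0$ is covered by ellipticity.
\end{proof}

Assume (E), and write $\rho=|\lambda|^{1/\mu}$. With the local parametrices and
remainders of Lemma \ref{local}, put
\begin{equation}\label{B}
B(\lambda)=\sum_jt_j^\mu B_j(t_j^\mu\lambda),\qquad
K(\lambda)=\sum_jK_j(t_j^\mu\lambda).
\end{equation}
Define $B'(\lambda)$ and $K'(\lambda)$ in the same way from $B_j'$ and $K_j'$.
The sums are locally finite. On distributions,
\begin{equation}\label{parametrix}
(\lambda-A)B(\lambda)=1-K(\lambda),\qquad
B'(\lambda)(\lambda-A)=1-K'(\lambda).
\end{equation}
If $T$ is one of these four operators, then $\chi_iT\chi_j=0$ whenever
$|i-j|>4$. By Lemma \ref{local} and \eqref{loc}, for all $\sigma$, $N$ and $p$,
\begin{gather}
\|B(\lambda)\|_{\calL(H^\sigma)}+\|B'(\lambda)\|_{\calL(H^\sigma)}
\le C\spk\lambda^{-1},\label{Bbound}\\
\|K(\lambda)\chi_j\|_{\calL(H^{-\sigma},H^\sigma)}+
\|\chi_jK'(\lambda)\|_{\calL(H^{-\sigma},H^\sigma)}
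\le C\spk{t_j\rho}^{-N}.\label{Kbound}
\end{gather}

\begin{proposition}\label{structure}
If $\Lambda$ is of minimal growth for $\uA_{s,p}$, then
$G(\lambda)=(\lambda-\uA_{s,p})^{-1}-B(\lambda)$ satisfies \eqref{kernel}.
\end{proposition}

\begin{proof}
Let $R=(\lambda-\uA_{s,p})^{-1}$. Since $B$ maps $\cic(M)$ into itself,
\eqref{parametrix} gives $R=B+RK$ and $R=B'+K'R$. Therefore
\begin{equation}\label{G}
G=B'K+K'RK.
\end{equation}
The adjoint of $\uA_{s,p}$ is a restriction of $A^\dagger_{\max}$ and satisfies
the same resolvent estimate. We apply \eqref{gainest} to $Rf$ and to $R^*g$.
This gives, in $\calL(H^s)$,
\begin{equation}\label{onesided}
\|\chi_iR\|\le C|\lambda|^{-1}(t_i\rho)^{2\eps},\qquad
\|R\chi_j\|\le C|\lambda|^{-1}(t_j\rho)^{2\eps}.
\end{equation}
Both bounds apply to $\chi_iR\chi_j$. Their geometric mean is
$$\|\chi_iR\chi_j\|\le C|\lambda|^{-1}(t_i\rho)^\eps(t_j\rho)^\eps.$$
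Together with \eqref{Kbound}, this shows that $K'RK$ in place of $G$ satisfies
\begin{equation}\label{blocks}
\|\chi_iG\chi_j\|_{\calL(H^{-\sigma},H^\sigma)}
\le C|\lambda|^{-1}w_N(t_i\rho)w_N(t_j\rho)\qquad\text{for all }\sigma,N.
\end{equation}
The operator $\chi_iB'K\chi_j$ vanishes unless $|i-j|\le8$. In that case its
norm in the same space is at most
$$Ct_j^\mu\spk{t_j\rho}^{-N}=C|\lambda|^{-1}(t_j\rho)^\mu\spk{t_j\rho}^{-N}$$
for every $N$. As $\mu>2\eps$, \eqref{blocks} follows for $G$. By Sobolev's
embedding, \eqref{blocks} is equivalent to \eqref{kernel} with $k=0$.

For $k>0$ we differentiate \eqref{G}. The operator
$(|\lambda|\partial_{|\lambda|})^kR$ is a linear combination of the
$\lambda^lR^{l+1}$, and these satisfy \eqref{onesided} too. The bounds of Lemma
\ref{local} also persist under radial differentiation.
\end{proof}

\subsection{The limit operators}

In this subsection $s=0$ and $p=2$, and all norms without subscript are
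$L_2$-norms. Dilations are unitary on $L_2(X^\wedge)$. Every sequence
$\rho_k\to\infty$ has a subsequence along which the dilated spaces of leading
terms of $\uA$ and of $\uA^*$ converge, say to $\calF$ and $\calF^\dagger$. We
call such a subsequence \emph{admissible}.

\begin{lemma}\label{approx}
Let $(\rho_k)$ be admissible. For every $v\in\cic(X^\wedge)+\omega\calF$ there
are $u_k\in\calD(\uA)$, supported in $\{t\le C/\rho_k\}$, such that
$$u_k^{\rho_k}\to v,\qquad \rho_k^{-\mu}(Au_k)^{\rho_k}\to\hA v
\qquad\text{in }L_2(X^\wedge).$$
The same holds for $\uA^*$ and $\calF^\dagger$. Moreover,
$(\hA_\calF)^*=\hA^\dagger_{\calF^\dagger}$.
\end{lemma}

\begin{proof}
We have $\rho^{-\mu}(Au)^\rho=A^\rho u^\rho$, where
$A^\rho=t^{-\mu}\sum_j a_j(t/\rho)(-t\partial_t)^j$. The coefficients of
$A^\rho$ converge to those of $\hA$ in $C^\infty(X^\wedge)$. For
$v\in\cic(X^\wedge)$ we can thus take $u_k=v^{1/\rho_k}$.

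For $v=\omega f$ with $f\in\calF$, choose $e_k\in\uE$ with
$\hat e_k^{\rho_k}\to f$, and put $u_k=\omega(\rho_kt)e_k$. By Lemma
\ref{rescale}, $u_k^{\rho_k}\to v$ in $L_2$, and $e_k^{\rho_k}\to f$ in
$C^\infty(X^\wedge)$. All elements of $\calE$ are annihilated by $A$ on a fixed
neighborhood of $t=0$. So for large $k$,
$$A^{\rho_k}u_k^{\rho_k}=[A^{\rho_k},\omega]e_k^{\rho_k}
\longrightarrow[\hA,\omega]f=\hA v.$$

Now pass to the limit in $\spk{Au_k,w_k}=\spk{u_k,A^\dagger w_k}$, with $u_k$ and
$w_k$ the approximations for $\uA$ and $\uA^*$. Since
$\cic(X^\wedge)+\omega\calF$ is a core for $\hA_\calF$, and likewise for
$\calF^\dagger$, we obtain $\hA^\dagger_{\calF^\dagger}\subset(\hA_\calF)^*$.
Taking adjoints reverses inclusions of closed operators and preserves their
finite codimension. Hence
$$\dim\calF^\dagger=\dim\calD(\uA^*)/\calD(A^\dagger_{\min})
=\dim\calE-\dim\uE=\dim\hE-\dim\calF.$$
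By \eqref{modeldomain}, the right side is the codimension of
$\calD(\hA^\dagger_{\min})$ in $\calD((\hA_\calF)^*)$. So the inclusion is an
equality.
\end{proof}

\begin{proposition}\label{criterion}
Assume {\rm(E)}. The following are equivalent:
\begin{itemize}
\item[i)] $\Lambda$ is of minimal growth for $\uA_{0,2}$.
\item[ii)] Condition {\rm(L)} holds.
\item[iii)] For each limit space $\calF$ and each $0\ne\lambda\in\Lambda$, both
$\lambda-\hA_\calF$ and its adjoint are injective.
\end{itemize}
\end{proposition}

\begin{proof}
Assume i), and let $\calF$ be the limit along an admissible sequence. Apply the
resolvent estimate at $\rho_k^\mu\lambda$ to the functions $u_k$ of Lemma
\ref{approx}. We obtain $|\lambda|\|v\|\le C\|(\lambda-\hA_\calF)v\|$ on a core.
The same argument applies to the adjoint. This proves ii), which clearly
implies iii).

Assume iii). We claim that $|\lambda|\|u\|\le C\|(\lambda-A)u\|$ for
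$u\in\calD(\uA)$ and large $\lambda\in\Lambda$. Otherwise there are
$\lambda_k\in\Lambda$ and $u_k\in\calD(\uA)$ with
$$|\lambda_k|=\rho_k^\mu\to\infty,\qquad\|u_k\|=1,\qquad
\rho_k^{-\mu}\|(\lambda_k-A)u_k\|\to0.$$
We may assume that $(\rho_k)$ is admissible and that
$\rho_k^{-\mu}\lambda_k\to\lambda$. By \eqref{parametrix} and \eqref{Bbound},
$\|u_k-K'(\lambda_k)u_k\|\to0$. By \eqref{Kbound} and \eqref{gainest},
$$\|\chi_jK'(\lambda_k)u_k\|_{H^1}\le
C\spk{t_j\rho_k}^{-1}\min(1,t_j\rho_k)^{2\eps}.$$
It follows that $\|(1-\omega_1)u_k\|\to0$. It also follows that the functions
$(\omega_1K'(\lambda_k)u_k)^{\rho_k}$ are bounded in $H^1(X^\wedge)$ and have
uniformly small tails at both ends of the cylinder. By Rellich's theorem, a
subsequence of $(\omega_1u_k)^{\rho_k}$ converges in $L_2$ to some $v$ with
$\|v\|=1$.

Let $w\in\cic(X^\wedge)+\omega\calF^\dagger$, with approximations
$w_k\in\calD(\uA^*)$ from Lemma \ref{approx}. Then
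$$\spk{v,(\bar\lambda-\hA^\dagger)w}
=\lim_k\rho_k^{-\mu}\spk{u_k,(\bar\lambda_k-A^\dagger)w_k}
=\lim_k\rho_k^{-\mu}\spk{(\lambda_k-A)u_k,w_k}=0.$$
So $v$ lies in the kernel of
$\lambda-(\hA^\dagger_{\calF^\dagger})^*=\lambda-\hA_\calF$, contrary to iii).
This proves the claim.

The same proof applies to $\uA^*$ and the conjugate of $\Lambda$, because
$\bar\lambda-\hA^\dagger_{\calF^\dagger}$ is the adjoint of $\lambda-\hA_\calF$.
The two a priori estimates together give i).
\end{proof}

\section{Spectral invariance, $H_\infty$-calculus and complex powers}

\subsection{Independence of $s$ and $p$}\label{secindep}

\begin{theorem}\label{indep}
If $\Lambda$ is of minimal growth for $\uA_{s_0,p_0}$, then it is of minimal
growth for every $\uA_{s,p}$. For large $\lambda\in\Lambda$, all the resolvents
agree on $\cic(M)$.
\end{theorem}

\begin{proof}
Let $R=B+G$ be the resolvent of $\uA_{s_0,p_0}$. The kernel estimate
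\eqref{kernel} gives \eqref{blocks} for every $p$. Since
$\sum_jw_1(t_j\rho)\le C$, we see from \eqref{loc} and \eqref{Bbound} that $R$
extends to $H^s_p$ with norm at most $C/|\lambda|$.

Let $f\in\cic(M)$ and $u=Rf$. Then $u$ and $Au=\lambda u-f$ lie in $H^s_p$. By
Proposition \ref{domains} for both pairs of indices,
$$u=v+e=v_0+e_0,\qquad v\in H_p^{s+\mu,\mu-\eps},\quad
v_0\in H_{p_0}^{s_0+\mu,\mu-\eps},$$
with $e\in\calE$ and $e_0\in\uE$. For $\sigma$ sufficiently negative,
$e-e_0=v_0-v$ belongs to $H_2^{\sigma,\mu-2\eps}$. This forces $e=e_0$, so
$u\in\calD(\uA_{s,p})$. By density, $R$ is a right inverse of
$\lambda-\uA_{s,p}$.

It is a left inverse on the common core $\cic(M)+\uE$. Indeed, for $u$ in this
core, $(1-\omega_k)(\lambda-A)u$ tends to $(\lambda-A)u$ in both spaces, so the
two extensions of $R$ agree on $(\lambda-A)u$.
\end{proof}

With Lemma \ref{necessity} and Proposition \ref{criterion}, this proves the
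equivalence of a), b) and c) in Theorem \ref{main}.

\subsection{Bounded $H_\infty$-calculus}\label{sechinf}

\begin{theorem}\label{hinf}
Let $\Lambda$ be a finite union of closed sectors with nonempty interior, and
suppose it is of minimal growth for $\uA_{s,p}$. For sufficiently large $r$ and
all test functions $f$,
$$\Big\|\int_{\partial\Lambda\cap\{|\lambda|\ge r\}}f(\lambda)
(\lambda-\uA_{s,p})^{-1}\,d\lambda\Big\|_{\calL(\calH^{s,\gamma}_p(\bz))}
\le C\|f\|_\infty.$$
\end{theorem}

\begin{proof}
We treat $G$ and $B$ separately. For $i\ge j$ we have
$w_1(t_i\rho)\le2^{-\eps(i-j)}(t_j\rho)^\eps$, and $2\eps<1$. By \eqref{blocks}
and symmetry,
$$\int_{\partial\Lambda\cap\{|\lambda|\ge r\}}
\|\chi_iG(\lambda)\chi_j\|_{\calL(H^s)}|d\lambda|
\le C\int_0^\infty w_1(t_i\rho)w_1(t_j\rho)\frac{d\rho}\rho
\le C2^{-\eps|i-j|}.$$
Convolution with $(2^{-\eps|i|})_i$ is bounded on $\ell_p$. By \eqref{loc}, the
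contribution of $G$ is therefore at most $C\|f\|_\infty$.

For $B$ we may integrate over all of $\partial\Lambda$, by \eqref{Bbound}. The
contour is dilation invariant, so
$$\int_{\partial\Lambda}f(\lambda)B(\lambda)\,d\lambda
=\sum_j\int_{\partial\Lambda}f(t_j^{-\mu}\zeta)B_j(\zeta)\,d\zeta.$$
By Lemma \ref{dunford}, each summand has norm at most $C\|f\|_\infty$. The
kernel of the $j$-th summand is supported in
$\operatorname{supp}\widetilde\chi_j\times\operatorname{supp}\widetilde\chi_j$.
Another application of \eqref{loc} bounds the sum.
\end{proof}

Now let $\Lambda=\Lambda_\theta$ and assume b). We have
$\Lambda_\theta-c\subset\Lambda_\theta$ for $c>0$, and the distance of this set
from $0$ tends to infinity with $c$. So for large $c$, the operator
$\uA_{s,p}+c$ has no spectrum in $\Lambda_\theta$ and has minimal growth there.
It is a closed extension of $A+c$, which is again of the form \eqref{cone}.
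Theorem \ref{hinf} gives d), since the bounded part of the contour contributes
at most $C\|f\|_\infty$. Conversely, d) implies a) by a Neumann series. The
proof of Theorem \ref{main} is complete.

\begin{corollary}\label{bip}
If $\Lambda_\theta$ is of minimal growth for one $\uA_{s_0,p_0}$, then for all
$s,p$ and large $c$,
$$\|(\uA_{s,p}+c)^{iy}\|_{\calL(\calH^{s,\gamma}_p(\bz))}\le Ce^{\theta|y|},
\qquad y\in\rz.$$
If one $-\uA_{s_0,p_0}$ generates an analytic semigroup, then every $\uA_{s,p}$
has maximal $L_q$-regularity on bounded intervals, for $1<q<\infty$.
\end{corollary}

\begin{proof}
Take $f(\lambda)=\lambda^{iy}$ in d). In the second case we can choose
$\theta<\pi/2$. The spaces are UMD, so the theorem of Dore and Venni \cite{DV}
applies.
\end{proof}

\subsection{Domains of complex powers}

\begin{theorem}\label{interpolation}
Let $\uA=\uA_{s,p}$ be any closed extension and $0<\vartheta<1$. The complex
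interpolation space $[\calH^{s,\gamma}_p(\bz),\calD(\uA)]_\vartheta$ consists of
all $u\in\calH^{s+\vartheta\mu,\gamma}_p(\bz)$ with
\begin{equation}\label{campanato}
\sum_j\inf_{e\in\uE}
\|\chi_j(u-e)\|^p_{\calH_p^{s+\vartheta\mu,\gamma+\vartheta\mu}(\bz)}<\infty.
\end{equation}
If $\huE_{\vartheta\mu}=0$, as is the case for all but finitely many
$\vartheta$, this space equals
$$\calH_p^{s+\vartheta\mu,\gamma+\vartheta\mu}(\bz)+\uE.$$
Under condition {\rm d)} of Theorem {\rm\ref{main}}, the interpolation space is
the domain of $(\uA+c)^z$ for $\re z=\vartheta$.
\end{theorem}

\begin{proof}
The last statement follows from Corollary \ref{bip} and \cite[1.15.3]{Tr1}. For
the others we represent the couple as a retract of a couple of sequence spaces.

\emph{Step 1: Local projections.} Put $V_\mu=\omega_1\hE_\mu$ and
$V=\uE\oplus V_\mu$. By Proposition \ref{domains},
$V_\mu\subset\calD(A_{\min})$. Lemma \ref{rescale} extends to $V$, with
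$\widehat{\omega_1v}=v$ on $V_\mu$. Define $|e|_j=|\hat e^{\,2^j}|$. The
subspaces $V_a$ are orthogonal for each of these norms. Lemma \ref{rescale} and
\eqref{flow} give, for all $\sigma$, $p$, $i$ and $j$,
\begin{equation}\label{norms}
\begin{aligned}
\|\chi_je\|_{H^\sigma}&\le C|e|_j&&(e\in V),\\
|e|_i&\le C2^{-a(i-j)}(1+|i-j|)^m|e|_j&&(e\in V_a).
\end{aligned}
\end{equation}
A nonzero element of $\bigoplus_a\hE_a$ is analytic in $t$, so it cannot vanish
on a $t$-interval. Hence Lemma \ref{rescale} also gives
$|e|_j\le C\|\chi_j\chi_{j+1}e\|_{L_2}$ for all $j$ beyond some $j_0\ge2$. For
$j\ge j_0$, choose a basis $(e_l)$ of $V$ that is orthonormal for the latter
norm, and put
$$\pi_ju=\sum_l\spk{\chi_j\chi_{j+1}u,\chi_j\chi_{j+1}e_l}\,e_l.$$
This is a projection onto $V$, and
$|\pi_ju|_j\le C\|\chi_j\chi_{j+1}u\|_{H^\sigma}$ by \eqref{norms}. Put
$\pi_j=0$ for $j<j_0$.

\emph{Step 2: The maps.} For $0\le\vartheta\le1$ let $Z_\vartheta$ be the space
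of sequences $(f_j,d_j)_{j\ge0}$ in $H^{s+\vartheta\mu}\times V$ with
$$\sum_jt_j^{-\vartheta\mu p}\big(\|f_j\|_{H^{s+\vartheta\mu}}+|d_j|_j\big)^p
<\infty.$$
Then $[Z_0,Z_1]_\vartheta=Z_\vartheta$ by \cite[1.18.1]{Tr1}. Define
$$Ju=\big(\chi_j(u-\pi_ju),\ \pi_ju-\pi_{j-1}u\big)_j,\qquad
T(f,d)=\sum_j\widetilde\chi_jf_j+\sum_j\omega_jd_j.$$
Since $\omega_j=\sum_{i\ge j}\chi_i$, we have $TJu=u$. For $j>j_0$, the $j$-th
entry $(f_j,d_j)$ of $Ju$ does not change when an element of $V$ is added to
$u$. Step 1 thus gives
\begin{equation}\label{dist}
\|f_j\|_{H^\sigma}+|d_j|_j\le C\inf_{e\in V}\|\chi_j(u-e)\|_{H^\sigma}.
\end{equation}
For $j\le j_0$ the left side is at most $C\|\chi_ju\|_{H^\sigma}$. In
particular, $J:H^s\to Z_0$ is bounded. So is $T:Z_0\to H^s$, because
\eqref{norms} gives
$$\Big\|\chi_i\sum_j\omega_jd_j\Big\|_{H^s}
\le C\sum_{j\le i+1}2^{-\eps(i-j)}|d_j|_j.$$

\emph{Step 3: The domain.} For $d\in V$ write
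$A(\omega_jd)=[A,\omega_j]d+\omega_jAd$. Near $t=0$, the function $Ad$ vanishes
if $d\in\uE$, and equals $t^{-\mu}(P-P_0)\hat d$ if $d\in V_\mu$. From
\eqref{norms} and $\delta>2\eps$ we obtain
$$\|\chi_iA(\omega_jd)\|_{H^s}\le Ct_j^{-\mu}2^{-\eps|i-j|}|d|_j.$$
Also, $\sum_j\widetilde\chi_jf_j\in H^{s+\mu,\mu}\subset\calD(A_{\min})$ for
$(f,d)\in Z_1$. Finite sequences are dense in $Z_1$ and are mapped into
$\calD(\uA)$. Hence $T:Z_1\to\calD(\uA)$ is bounded.

Next let $u=v+e\in\calD(A_{\min})\oplus\uE$ and $g=P_0(\omega_1v)$. By
\eqref{freeze} and Proposition \ref{domains},
$\|g\|_{H^{s,\mu}}\le C\|u\|_{\calD(\uA)}$. For $j>j_0$, Theorem
\ref{kondratev} gives
$$\omega_1v=S_{\mu-\eps}(\omega_jg)+S_{\mu+\eps}((1-\omega_j)g)+v_j,\qquad
v_j\in\hE_\mu.$$
Consequently,
\begin{align*}
t_j^{-\mu}\|\chi_j(u-e-\omega_1v_j)\|_{H^{s+\mu}}
&\le Ct_j^{-\eps}\|\omega_jg\|_{H^{s,\mu-\eps}}
+Ct_j^{\eps}\|(1-\omega_j)g\|_{H^{s,\mu+\eps}}\\
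&\le C\sum_i2^{-\eps|i-j|}\|\chi_ig\|_{H^{s,\mu}}.
\end{align*}
By \eqref{dist}, $J:\calD(\uA)\to Z_1$ is bounded. The retraction theorem
\cite[1.2.4]{Tr1} now yields
$$[H^s,\calD(\uA)]_\vartheta=TZ_\vartheta=\{u\in H^s:Ju\in Z_\vartheta\}.$$

\emph{Step 4: Identification.} If $u\in H^{s+\vartheta\mu}$ satisfies
\eqref{campanato}, then $Ju\in Z_\vartheta$ by \eqref{dist}. Conversely, let
$(f,d)\in Z_\vartheta$ and write $d_j=\sum_ad_{j,a}$ with $d_{j,a}\in V_a$. Put
$Y=H^{s+\vartheta\mu,\vartheta\mu}$ and $u_a=\sum_j\omega_jd_{j,a}$. Clearly
$\sum_j\widetilde\chi_jf_j\in Y$. As in Step 2, each $u_a$ lies in
$H^{s+\vartheta\mu}$. The following assertions result from \eqref{norms} and
Young's inequality in $\ell_p$.

If $a>\vartheta\mu$, then $u_a\in Y$. If $a<\vartheta\mu$, then
$\sum_jd_{j,a}$ converges to some $e_a\in V_a\subset\uE$, and
$u_a-e_a=\sum_j(\omega_j-1)d_{j,a}\in Y$. If $a=\vartheta\mu$, then
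$$\chi_i\Big(u_a-\sum_{j<i}d_{j,a}\Big)
=\chi_i(\omega_id_{i,a}+\omega_{i+1}d_{i+1,a}),$$
and the norms of these functions in $Y$ form a sequence in $\ell_p$. Thus
$T(f,d)$ satisfies \eqref{campanato}. If $\huE_{\vartheta\mu}=0$, the third case
is absent and $T(f,d)\in Y+\uE$. Finally, every element of $Y+\uE$ satisfies
\eqref{campanato}.
\end{proof}

\section{The Laplace-Beltrami operator}

Let $n\ge1$. Give the interior of $\bz$ a metric that equals $dt^2+t^2h(t)$ on
the collar, where $h(t)-h(0)=O(t^\delta)$ for a metric $h(0)$ on $X$. Then
$-\Delta$ is of the form \eqref{cone}, and it satisfies (E) whenever $\Lambda$
contains no positive number. The model cone operator of $\Delta$ is
$$\widehat\Delta=t^{-2}\big((t\partial_t)^2+(n-1)t\partial_t+\Delta_{h(0)}\big).$$
In this section $\gamma$ is arbitrary.

\subsection{Leading terms and limit spaces}

Let $0=\lambda_0>\lambda_1>\dots$ be the distinct eigenvalues of
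$\Delta_{h(0)}$, with eigenspaces $E_j$. Put
$$\nu_j=\sqrt{\big(\tfrac{n-1}2\big)^2-\lambda_j},\qquad
q_j^\pm=\tfrac{n-1}2\pm\nu_j,\qquad a_j^\pm=1-\gamma\mp\nu_j.$$
The critical numbers are the $a_j^\pm$. If $\nu_j>0$, then
$\hE_{a_j^\pm}=E_j\otimes t^{-q_j^\pm}$. For a closed extension
$\underline\Delta$, define $F_j^\pm\subset E_j$ by
$$\huE_{a_j^\pm}=F_j^\pm\otimes t^{-q_j^\pm}\qquad\text{if }0<a_j^\pm<2.$$
Set $F_j^\pm=0$ if $a_j^\pm\le0$, and $F_j^\pm=E_j$ if $a_j^\pm\ge2$.

The case $\nu_j=0$ occurs only for $n=1$ and $j=0$. Then
$\hE_{1-\gamma}=E_0\oplus E_0\log t$. If $|\gamma|<1$, let
$$F_0=\lim_{\rho\to\infty}(\huE_{1-\gamma})^\rho.$$
The limit exists, because the Pl\"ucker coordinates are polynomials in
$\log\rho$, and it is dilation invariant. Set $F_0=0$ if $\gamma\ge1$, and
$F_0=\hE_{1-\gamma}$ if $\gamma\le-1$. All other summands of $\huE$ are dilation
invariant. Hence $\underline\Delta$ has exactly one limit space $\calF$.

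\subsection{Elliptic extensions}

\begin{theorem}\label{laplace}
For a closed extension $\underline\Delta$ in $\calH^{s,\gamma}_p(\bz)$ the
following are equivalent:
\begin{itemize}
\item[a)] Some ray other than $[0,\infty[$ is of minimal growth for
$-\underline\Delta$.
\item[b)] For every $0<\theta<\pi$ and all sufficiently large $c$, the operator
$c-\underline\Delta$ has a bounded $H_\infty$-calculus on
$\cz\setminus\Lambda_\theta$.
\item[c)] $E_j=F_j^+\oplus F_j^-$ whenever $\nu_j>0$. If $n=1$, then in addition
$F_0$ is a complement of $E_0\log t$ in $E_0\oplus E_0\log t$.
\end{itemize}
Such extensions exist if and only if $|\gamma|<\frac{n+1}2$.
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Proposition \ref{criterion}, it suffices to prove the
following for each $\lambda\notin[0,\infty[$: condition c) holds if and only if
$\lambda+\widehat\Delta_\calF$ and its adjoint are injective.

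Let $z=\sqrt{-\lambda}$, $\re z>0$. The orthogonal projections onto the $E_j$
commute with $\widehat\Delta_\calF$. The $j$-th component of an element of the
kernel solves Bessel's equation and does not grow exponentially. It therefore
has the form
$$u=t^{-\frac{n-1}2}K_{\nu_j}(zt)\,e,\qquad e\in E_j.$$
As $r\to0$, the Macdonald function satisfies
$$K_\nu(r)=\begin{cases}
c_1r^{-\nu}+c_2r^\nu+O(r^{2-\nu}),&0<\nu<1,\\
c_1r^{-\nu}+O(r^{2-\nu}|\log r|),&\nu\ge1,
\end{cases}$$
with $c_1,c_2\ne0$. If $a_j^+\le0$, then $u$ lies in the base space only for
$e=0$. If $a_j^+>0$, the remainder terms do not contribute to the
$\hE$-component of $u$ in \eqref{modeldomain}; moreover $F_j^-=E_j$ if
$\nu_j\ge1$. In all cases with $\nu_j>0$, we find that $u$ lies in the domain of
$\widehat\Delta_\calF$ if and only if $e\in F_j^+\cap F_j^-$.

Using the pairing of $L_2(t^ndt\,dx)$, we regard the adjoint as an extension of
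$\widehat\Delta$ for the weight $-\gamma$. Green's formula pairs
$\omega t^{-q_j^+}e$ with $\omega t^{-q_j^-}f$ to $\pm2\nu_j\spk{e,f}$. It gives
zero for equal exponents and for different $j$. Thus the adjoint has the spaces
$(F_j^\mp)^\perp$ in place of $F_j^\pm$, as in \cite[Theorem 5.3]{SS05}. Its
$j$-th component is injective if and only if $F_j^++F_j^-=E_j$.

For $\nu_0=0$ we have $K_0(zt)=-\log t-c(z)+O(t^2|\log t|)$. Being dilation
invariant, $F_0$ is invariant under $e+f\log t\mapsto f$. So it contains
$f(\log t+c(z))$ if and only if it contains $f\log t$. Injectivity therefore
means $F_0\cap E_0\log t=0$. Green's formula pairs $e+f\log t$ with
$e'+f'\log t$ to $\pm(\spk{f,e'}-\spk{e,f'})$. For this pairing $E_0\log t$ is
its own annihilator, and the adjoint has the annihilator of $F_0$ in place of
$F_0$. Injectivity of the adjoint thus means that $F_0+E_0\log t$ is the whole
space. This proves the equivalence.

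If $\gamma\ge\frac{n+1}2$, then $a_0^\pm\le0$, and if
$\gamma\le-\frac{n+1}2$, then $a_0^\pm\ge2$. In both cases c) fails for $j=0$.
If $|\gamma|<\frac{n+1}2$, then $a_j^->0$ and $a_j^+<2$ for all $j$. We can then
choose $F_j^-=E_j$, $F_j^+=0$ and, for $n=1$, $\huE_{1-\gamma}=E_0$. By
Proposition \ref{domains}, some extension has these leading terms.
\end{proof}

The extensions in \cite[Theorem 5.7]{SS05} are dilation invariant and have
$F_j^-=(F_j^+)^\perp$. Theorem \ref{laplace} shows that any complement will do,
and that terms beyond the leading ones are irrelevant. If $n=1$, $|\gamma|<1$
and $X$ is connected, the condition on $F_0$ simply says
$\dim\huE_{1-\gamma}=1$.

\subsection{The Cauchy problem}

The $L_p$-space of the conical metric is
$L_p(\bz)=\calH_p^{0,\gamma_p}(\bz)$, with
$\gamma_p=(n+1)(\frac12-\frac1p)$. Note that $|\gamma_p|<\frac{n+1}2$.

\begin{corollary}
Let $1<p,q<\infty$ and $0<T<\infty$, and let $\underline\Delta$ be a closed
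extension in $L_p(\bz)$. The problem
$$\dot u-\underline\Delta u=f,\qquad u(0)=0,$$
has a unique solution in
$W^1_q([0,T],L_p(\bz))\cap L_q([0,T],\calD(\underline\Delta))$ for every
$f\in L_q([0,T],L_p(\bz))$ if and only if condition {\rm c)} of Theorem
{\rm\ref{laplace}} holds for $\gamma=\gamma_p$.
\end{corollary}

\begin{proof}
Sufficiency follows from Corollary \ref{bip}. Conversely, maximal regularity
implies that $\underline\Delta$ generates an analytic semigroup \cite{Do}. This
gives condition a) of Theorem \ref{laplace}.
\end{proof}

\section{Appendix: Local parametrices with a parameter}

Assume (E) and put $A_j=t_j^\mu A$. For large $j$, a dilation carries
$\operatorname{supp}\widetilde\chi_j$ onto a fixed compact part of $X^\wedge$.
There the $A_j$ converge to $\hA$ with all derivatives of their coefficients.
Hence $\zeta-A_j$ is elliptic with parameter $\zeta\in\Lambda$, uniformly in
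$j$. The standard parametrix construction \cite{Se1}, \cite[\S\S9, 11]{Sh}
gives the following.

\begin{lemma}\label{local}
There are families $B_j,B_j',K_j,K_j'$, depending on $\zeta\in\Lambda$ and with
kernels supported in
$\operatorname{supp}\widetilde\chi_j\times\operatorname{supp}\widetilde\chi_j$,
such that
$$(\zeta-A_j)B_j(\zeta)=\chi_j-K_j(\zeta),\qquad
B_j'(\zeta)(\zeta-A_j)=\chi_j-K_j'(\zeta).$$
Uniformly in $j$, they have these properties.
\begin{itemize}
\item[i)] The kernels of $K_j$ and $K_j'$ are smooth and, with all their
derivatives, rapidly decreasing in $\zeta$.
\item[ii)] $B_j$ and $B_j'$ are finite sums of operators
$\psi\operatorname{op}(b)\varphi$ in charts, with $\varphi,\psi\in\cic$ and
$$|\partial_y^\beta\partial_\xi^\alpha(|\zeta|\partial_{|\zeta|})^k
b(y,\xi,\zeta)|\le C(1+|\xi|+|\zeta|^{1/\mu})^{-\mu-|\alpha|}.$$
For $|\xi|+|\zeta|^{1/\mu}\ge1$, the symbol $b-(\zeta-a(y,\xi))^{-1}$ satisfies
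the same estimates with $-\mu-1$ in place of $-\mu$. Here $a$ is the principal
symbol of $A_j$.
\end{itemize}
In particular, $B_j(\zeta)$, $B_j'(\zeta)$ and their derivatives under powers of
$|\zeta|\partial_{|\zeta|}$ have norm at most $C\spk\zeta^{-1}$ in each
$H^\sigma_p$.
\end{lemma}

The next estimate is also of a familiar type, compare \cite{ES}. We include the
proof because we need it uniformly in $j$.

\begin{lemma}\label{dunford}
Let $\Lambda$ be as in Theorem {\rm\ref{hinf}}. For all test functions $f$ and
all $j$,
$$\Big\|\int_{\partial\Lambda}f(\zeta)B_j(\zeta)\,d\zeta\Big\|_{\calL(H^s_p)}
\le C\|f\|_\infty.$$
\end{lemma}

\begin{proof}
Operators with symbols in $S^0_{1,0}$ are bounded on $H^s_p$. So it suffices to
bound the seminorms of $\int fb\,d\zeta$ in this class by $C\|f\|_\infty$. Fix
$\zeta_0\notin\Lambda$ and a smooth function $\phi(\xi)$ that equals $0$ for
$|\xi|\le1$ and $1$ for $|\xi|\ge2$. Write $b=b_0+b_1$ with
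$$b_0=\phi(\xi)(\zeta-a(y,\xi))^{-1}+(1-\phi(\xi))(\zeta-\zeta_0)^{-1}.$$
For bounded $\xi$ and large $\zeta$, the difference
$(\zeta-a)^{-1}-(\zeta-\zeta_0)^{-1}$ and its derivatives in $y$ and $\xi$ are
bounded by $C|\zeta|^{-2}$. With ii) of Lemma \ref{local} we obtain
$$|\partial_y^\beta\partial_\xi^\alpha b_1|
\le C\spk\xi^{-|\alpha|}\spk\zeta^{-1-1/\mu},$$
which is integrable over $\partial\Lambda$.

By (E), the eigenvalues of $|\xi|^{-\mu}a(y,\xi)$ lie in a compact subset of
$\cz\setminus\Lambda$ that is independent of $j$. Surround it by a fixed cycle
$\Gamma\subset\cz\setminus\Lambda$. Cauchy's theorem gives
$$\int_{\partial\Lambda}fb_0\,d\zeta
=\phi(\xi)\int_{|\xi|^\mu\Gamma}f(\zeta)(\zeta-a(y,\xi))^{-1}d\zeta
+2\pi i\,(1-\phi(\xi))f(\zeta_0).$$
The contour can be kept fixed under small changes of $\xi$. Its length is at
most $C|\xi|^\mu$, and on it
$|\partial_y^\beta\partial_\xi^\alpha(\zeta-a)^{-1}|\le C|\xi|^{-\mu-|\alpha|}$.
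The required symbol estimates follow.
\end{proof}

\end{document}
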